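# Size scaling of the Liouvillian gap in interacting quasiperiodic and disordered chains with boundary loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Liouvillian gap $\Delta_g$ of a chain of $L$ sites with interacting fermions and particle loss at both ends. The bounds hold at any loss strength and include all particle numbers. For analytic quasiperiodic chains with Diophantine frequency we prove $\Delta_g\ge e^{-CL}$ at every interaction strength $U$, so the gap of the localized Aubry-André-Harper chain remains exponential in $L$. Its exponent tends to the one-particle Lyapunov exponent as $U\to0$, with $L\to\infty$ taken first. At strong interaction the exponent is of order $\ln|U|$ instead. For an arbitrary bounded potential, including the Anderson model, we prove $\Delta_g\ge e^{-CL\ln\ln L}$. The same exponents control the time needed to empty the chain.

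## I. Introduction

The late-time relaxation of an open quantum chain is governed by its Liouvillian gap. With dissipation confined to the ends, the gap of a clean chain often closes as a power of the length [1,2]. Its inverse is commonly used as a relaxation time, although the two can differ [3].

Localization changes this scaling. Prosen observed an exponentially small gap in a disordered XY chain [1]. Zhou, Wang and Chen [4] worked to first order in the dissipation and argued that $\Delta_g\propto e^{-\kappa_{\max}L}$, where $\kappa_{\max}$ is the largest Lyapunov exponent on the spectrum. They confirmed this numerically, and Ref. [5] studied the finite-size effects. Rigorous exponential estimates exist for resonances of random chains [6] and for disordered oscillator chains [7]. Recently Song *et al.* [8] obtained the almost-sure exponential rate of the relaxation time of an Anderson chain with finite loss at one end.

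All these results concern quadratic models. For interacting disordered chains, the gap induced by a boundary bath has been computed for short systems [9], but we know of no comparable bounds. Perturbation theory in $U$ does not apply, because the interaction is extensive and the gap is exponentially small. One can regard the interaction as a bounded time-dependent potential, but the unique continuation estimates for such potentials have the weaker form $e^{-CL\ln L}$ [10]. Can interactions make the gap much smaller than exponential? Does the Lyapunov exponent still determine it?

We answer both questions for quasiperiodic chains, and the first up to a factor $\ln\ln L$ in the exponent for all bounded potentials. The method is a weighted estimate of Carleman type for the vectors $c_j\psi$. The new step uses anticommutation to bound the pair amplitude, through which the interaction acts, by a filtered one-particle amplitude. Many-body localization is not assumed.

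Section II A sets up the formalism, Sec. II B gives the bounds on the gap, and Sec. II C treats the relaxation time. Section III is a summary, and the appendices complete the proofs.

## II. Formalism, models and results

### A. Formalism and reduction to a one-particle equation

We consider
$$H=\sum_{j=1}^{L-1}\Big[J_j(c_j^\dagger c_{j+1}+\mathrm{H.c.})+Un_jn_{j+1}\Big]+\sum_{j=1}^LV_jn_j ,$$
$$\dot\rho=-i[H,\rho]+\sum_{\mu=1,L}\gamma_\mu\big(2c_\mu\rho c_\mu^\dagger-\{n_\mu,\rho\}\big),$$
with fixed $\gamma_1,\gamma_L>0$. The model of Ref. [4] is the case $U=0$. The real coefficients are given for all $j\in\mathbb Z$ and satisfy
$$0<J_-\le|J_j|\le J_+,\qquad |V_j|\le V_+ .$$
They define the operator $(hf)_j=J_{j-1}f_{j-1}+V_jf_j+J_jf_{j+1}$ on $\ell^2(\mathbb Z)$, with spectrum $\Sigma$. Positive constants $C,c$ may change from line to line. They never depend on $L$, the state or its energy.

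Put $\Gamma=\gamma_1n_1+\gamma_Ln_L$ and $H_{\rm eff}=H-i\Gamma$. Jumps lower the particle number, so the Liouvillian is block triangular [11]. On operators that commute with the particle number, its eigenvalues are $-i(z-\bar z')$, where $z,z'$ are eigenvalues of $H_{\rm eff}$ in the same sector. Hence
$$\Delta_g=2\min\{\delta:\ E-i\delta\text{ is an eigenvalue of }H_{\rm eff}\text{ outside the vacuum sector}\}.$$
This is the normalization of Ref. [4]. Including coherences between sectors halves the gap.

For a unit vector $\psi$ orthogonal to the vacuum and a real $E$, define
$$\varepsilon=\|(H-E)\psi\|+\|c_1\psi\|+\|c_L\psi\|,$$
and let $\varepsilon_L$ be the infimum over $\psi$ and $E$. This is the Hautus test of control theory [12]. An eigenvector of $H_{\rm eff}$ has $\delta=\langle\Gamma\rangle$ and $(H-E)\psi=i(\Gamma-\delta)\psi$. Since $\|(\Gamma-\delta)\psi\|^2\le\|\Gamma\|\delta$, it has $\varepsilon^2\le C\delta$. Therefore
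$$\Delta_g\ge c\,\varepsilon_L^2. \tag{1}$$

To bound $\varepsilon$ from below, set $c_j=0$ outside $[1,L]$ and define
$$\phi_j=c_j\psi,\qquad g_j=c_jc_{j+1}\psi,\qquad \Omega=E-H,\qquad W_j=U(n_{j-1}+n_{j+1}).$$
Then $\sum_j\|\phi_j\|^2\ge1$. For $1\le j\le L$,
$$[c_j,H]=J_{j-1}c_{j-1}+J_jc_{j+1}+(V_j+W_j)c_j. \tag{2}$$
This gives an exact equation on all of $\mathbb Z$:
$$(h-\Omega)\phi=s,\qquad s_j=r_j-W_j\phi_j. \tag{3}$$
Here $r_j=c_j(H-E)\psi$ for $1\le j\le L$, while $r_0=J_0\phi_1$, $r_{L+1}=J_L\phi_L$, and all other $r_j$ vanish. Since $\|n_kv\|=\|c_kv\|$,
$$\|r_j\|\le C\varepsilon,\qquad \|W_j\phi_j\|\le|U|\big(\|g_{j-1}\|+\|g_j\|\big). \tag{4}$$

In Eq. (3), $h$ acts on the site index and the Hermitian operator $\Omega$ acts on Fock space. In an orthonormal eigenbasis of $\Omega$, the left side splits into scalar expressions $(h-x)f$ with $x$ real and $f$ supported in $[1,L]$.

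Such an $f$ can be recovered from $(h-x)f$ in two ways. The first is
$$f_j=\sum_{k<j}K_x(j,k)\,[(h-x)f]_k, \tag{5}$$
where $y_j=K_x(j,k)$ solves $hy=xy$ with $y_k=0$ and $y_{k+1}=1/J_k$. The second, available for $x\notin\Sigma$, uses the Green function $G_x=(h-x)^{-1}$.

### B. Liouvillian gap in interacting quasiperiodic and disordered systems

We call the chain *quasiperiodic* if $J_j=J(\theta+j\alpha)$ and $V_j=V(\theta+j\alpha)$ under the following conditions:

- The functions $J,V$ are real analytic and 1-periodic, and $J$ has no zeros.
- The frequency is Diophantine: $\operatorname{dist}(n\alpha,\mathbb Z)\ge c\,n^{-p}$ for some $p$ and all $n\ge1$.

This includes the two quasiperiodic models of Ref. [4], with hopping modulation $|u|<1$ in the extended Aubry-André-Harper (AAH) model. Let $\kappa(x)$ be the Lyapunov exponent of $h$, let $\kappa_{\max}=\max_\Sigma\kappa$, and write
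$$a_-=\liminf_{L\to\infty}\frac{-\ln\Delta_g}{L},\qquad a_+=\limsup_{L\to\infty}\frac{-\ln\Delta_g}{L}.$$

**Theorem 1.** *For a quasiperiodic chain and every $\lambda>\kappa_{\max}$ there is $U_*(\lambda)>0$ such that, for $|U|\le U_*(\lambda)$, all $\theta$ and all $L\ge2$,*
$$\Delta_g\ge c\,\varepsilon_L^2\ge c_\lambda L^{-2}e^{-\lambda L}.$$
*The threshold does not depend on $\gamma_1,\gamma_L$, and $U_*(\lambda)\ge c\,e^{\lambda}$ for large $\lambda$. In particular, $a_+\le\ln(1+|U|)+C$ for every $U$.*

We use the weighted norm $\|f\|_\lambda^2=\sum_je^{-2\lambda j}\|f_j\|^2$. In this norm, the inversion of $h-x$ is singular only at energies where $\kappa(x)=\lambda$. Appendix A shows that, outside a countable set of $\lambda$, this equation has finitely many roots $x_1,\dots,x_m$, all simple and all outside $\Sigma$. It suffices to treat such $\lambda$, since we may decrease $\lambda$ slightly. We remove the singular modes with the filter
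$$F(h)=\prod_{i=1}^m e^{-\lambda}(h-x_i).$$

**Lemma 1.** *For all real $x$ and all scalar $f$ supported in $[1,L]$,*
$$\|F(h)f\|_\lambda\le Ce^{-\lambda}\|(h-x)f\|_\lambda,\qquad \|f\|_\lambda\le CL\|(h-x)f\|_\lambda .$$

**Lemma 2.** *For every $\psi$, $\ \|g\|_\lambda\le C\|F(h)\phi\|_\lambda$.*

The constants in both lemmas are independent of $\theta$, $U$ and the loss rates. They may depend on $\lambda$, but are uniform for large $\lambda$. Lemma 2 says that the pair amplitude is controlled even after the singular modes have been discarded. Both lemmas are proved in Appendix A.

*Proof of Theorem 1.* Apply Lemma 1 to each eigencomponent of $\Omega$ in Eq. (3) and sum the squares. With Eq. (4) and Lemma 2, this gives
$$\|s\|_\lambda\le C\varepsilon+2|U|\,\|g\|_\lambda\le C\varepsilon+C_1|U|e^{-\lambda}\|s\|_\lambda .$$
Set $U_*(\lambda)=e^\lambda/(2C_1)$. For $|U|\le U_*$ we obtain $\|s\|_\lambda\le C\varepsilon$. The second inequality of Lemma 1 then gives $\|\phi\|_\lambda\le CL\varepsilon$, so
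$$\sum_{j\le(L+1)/2}\|\phi_j\|^2\le CL^2e^{\lambda(L+1)}\varepsilon^2 .$$
The reflected chain is quasiperiodic with frequency $-\alpha$ and has the same $\Sigma$ and $\kappa$. The same bound therefore holds for the right half. The two halves sum to at least 1, and Eq. (1) completes the proof. ∎

For a random potential, the transfer matrices fluctuate too much for our proof of Lemma 1. Filtering in $\Omega$ instead of $h$ gives a slightly weaker bound that needs no structure at all (Appendix B).

**Theorem 2.** *For arbitrary coefficients obeying the bounds of Sec. II A, every $U$, and all sufficiently large $L$,*
$$\Delta_g\ge c\,\varepsilon_L^2\ge(C\ln L)^{-4L}.$$
*The constants and the threshold on $L$ depend only on $J_\pm,V_+,U,\gamma_1,\gamma_L$.*

To see that these bounds are close to optimal, we need slowly decaying states. One-particle orbitals provide one family. Droplets provide another, as is familiar from the easy-axis XXZ chain [13]. Appendix C proves the following.

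**Proposition 3.** *(a) For every $U$ and every nonzero real solution of $h\varphi=x\varphi$,*
$$\Delta_g\le CL\,\frac{\varphi_0^2+\varphi_1^2+\varphi_L^2+\varphi_{L+1}^2}{\sum_{j=1}^L\varphi_j^2}.$$
*(b) Suppose the coefficients are ergodic and, with positive probability, $h$ has an eigenfunction bounded by a multiple of $e^{-\kappa'|j|}$, where $\kappa'>0$. Then almost surely $a_-\ge\kappa'$ for every $U$.*

*(c) For a quasiperiodic chain, every $\theta$ and large $|U|$, one has $a_-\ge\frac13\ln|U|-C$.*

Consider the AAH chain, $J_j=1$ and $V_j=V\cos2\pi(\theta+j\alpha)$ with $V>2$. Its Lyapunov exponent equals $\ln(V/2)$ on $\Sigma$. For Diophantine $\alpha$ and almost every $\theta$, it has a basis of eigenfunctions that decay at this rate [14]. Theorem 1 and Proposition 3 therefore give:

**Corollary 4.** *For the interacting AAH chain with $V>2$, Diophantine $\alpha$, almost every $\theta$, and any $\gamma_1,\gamma_L>0$:*
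$$\ln(V/2)\le a_-\le a_+<\infty\quad\text{for every }U,$$
$$\lim_{U\to0}a_-=\lim_{U\to0}a_+=\ln(V/2),$$
$$\tfrac13\ln|U|-C\le a_-\le a_+\le\ln|U|+C\quad\text{for large }|U|.$$

Thus the exponential scaling of Ref. [4] survives every interaction. The identification of its exponent with the Lyapunov exponent is stable at weak interaction and fails at strong interaction.

In the Anderson model with bounded independent potentials, $\kappa$ is continuous, and the eigenvalues are almost surely dense in $\Sigma$ with eigenfunctions decaying at the Lyapunov rate [15]. Hence, almost surely and for every $U$,
$$(C\ln L)^{-4L}\le\Delta_g\le e^{-\kappa_{\max}L+o(L)}.$$

### C. Relaxation dynamics

Let $\tau$ be the mean time needed to empty the chain, maximized over initial states of definite particle number. We show that
$$\Delta_g^{-1}\le\tau\le CL^2\varepsilon_L^{-2}. \tag{6}$$
So all the exponent bounds above hold for $\tau$ as well as for $\Delta_g^{-1}$.

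In the quantum-jump picture, the mean wait for the next loss from a nonempty state $\psi$ is, by Plancherel's theorem,
$$\int_0^\infty\|e^{-iH_{\rm eff}t}\psi\|^2dt=\frac1{2\pi}\int\|v_E\|^2dE,\qquad v_E=(H_{\rm eff}-E)^{-1}\psi .$$
For the slowest eigenvector this equals $\Delta_g^{-1}$, which gives the lower bound.

For the upper bound, $(H-E)v_E=\psi+i\Gamma v_E$ implies
$$\varepsilon_L\|v_E\|\le1+C\|\Gamma^{1/2}v_E\|.$$
The total probability of a loss is one, so $\frac1{2\pi}\int\|\Gamma^{1/2}v_E\|^2dE=\frac12$. Use these two facts for $|E|\le2\|H_{\rm eff}\|\le CL$, and use $\|v_E\|\le2/|E|$ elsewhere. The mean wait is then at most $CL\varepsilon_L^{-2}$. There are at most $L$ jumps, which proves Eq. (6).

By Markov's inequality, the mean fraction of particles that remain at time $t$ is at most $\tau/t$.

## III. Summary and outlook

We have bounded the Liouvillian gap of interacting chains with boundary loss without expanding in the loss or the interaction. In the localized AAH chain, the gap and the emptying time are exponential in $L$ for all $U$. The exponent is continuous at $U=0$ and grows logarithmically with $|U|$.

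Some questions remain open. For random potentials our two bounds differ by a factor $\ln\ln L$ in the exponent. We have not shown that $a_-=a_+$ at fixed $U\ne0$, and $U_*(\lambda)$ is not explicit near $\kappa_{\max}$. The argument also relies on pure loss, so it does not cover the thermal baths used to test many-body localization [9].

## Appendix A: Proofs for quasiperiodic chains

### 1. One-particle kernels

The function $\kappa$ is upper semicontinuous. The Thouless formula [16] reads
$$\kappa(x)=\int\ln|x-y|\,d\nu(y)-\int_0^1\ln|J(\theta)|\,d\theta,$$
where $\nu$ is a probability measure on $\Sigma$. Hence $\kappa$ is analytic and strictly concave on each component of $\mathbb R\setminus\Sigma$. At infinity, $\kappa=\ln|x|+O(1)$ and $\kappa'=1/x+O(x^{-2})$.

We also use the standard bound
$$\Big|\sum_{j=0}^{n-1}u(\theta+j\alpha)-n\int_0^1u\Big|\le\sum_{k\ne0}\frac{|\hat u_k|}{|\sin\pi k\alpha|}\le C. \tag{A1}$$
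For Diophantine $\alpha$, it holds uniformly over functions $u$ with sufficiently many bounded derivatives.

Fix $\kappa_{\max}<\kappa_1<\kappa_0<\lambda$. For large $\lambda$, keep $\kappa_0$ and $\kappa_1$ fixed. Put $\tilde\kappa=\max(\kappa,\kappa_0)$, which is continuous because $\kappa<\kappa_0$ near $\Sigma$. We claim that, uniformly in real $x$ and in $\theta$,
$$\begin{aligned}|K_x(j,k)|&\le Ce^{\tilde\kappa(x)(j-k-1)}&&(j>k),\\ |G_x(j,k)|&\le Ce^{-\kappa(x)(|j-k|+1)}&&(\kappa(x)\ge\kappa_0).\end{aligned} \tag{A2}$$
Fix a large $x_0$ and consider three regions.

*(i) The closure of $\{\kappa<\kappa_1\}$.* This set is compact, and $\kappa\le\kappa_1$ on it. Let $T_n$ be the $n$-step transfer matrix. Furman's theorem [17] states that $\limsup_n n^{-1}\sup_\theta\ln\|T_n(x,\theta)\|\le\kappa(x)$. So each $x$ has an $n$ with $\sup_\theta\|T_n\|<e^{\kappa_0n}$, and this inequality persists near $x$. Compactness and submultiplicativity give $\|T_n\|\le Ce^{\kappa_0n}$ for all $n$. This bounds $K_x$.

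*(ii) $\kappa(x)\ge\kappa_1$ and $|x|\le x_0$.* This is a compact subset of $\mathbb R\setminus\Sigma$. Let $y^\pm$ be the solutions that decay at $\pm\infty$, with Wronskian $w$. For $j\ge k$, up to signs,
$$G_x(j,k)=\frac{y^+_jy^-_k}{w},\qquad K_x(j,k)=\frac{y^+_jy^-_k-y^-_jy^+_k}{w}. \tag{A3}$$
Write $|y|_k=(y_k^2+y_{k+1}^2)^{1/2}$.

The directions of $(y_k^\pm,y_{k+1}^\pm)$ can be read from columns of $G_x$, so they are analytic in $(\theta+k\alpha,x)$. The two directions are distinct, so compactness gives $|y^+|_k|y^-|_k\le C|w|$. Moreover, $\ln(|y^\pm|_{k+1}/|y^\pm|_k)$ is an analytic function of $(\theta+k\alpha,x)$ whose phase average is $\mp\kappa(x)$. By Eq. (A1),
$$|y^\pm|_j\le Ce^{\mp\kappa(x)(j-k)}|y^\pm|_k .$$
Inserting this in Eq. (A3) gives Eq. (A2).

*(iii) $|x|\ge x_0$.* The Neumann series gives $G_x(k,k)=-x^{-1}[1+O(1/x)]$. It also shows that both $y^+_{k+1}/y^+_k$ and $y^-_k/y^-_{k+1}$ equal $J_kx^{-1}[1+O(1/x)]$, uniformly for $\theta$ in a complex strip. Applying Eq. (A1) to the logarithms of their moduli gives
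$$|y^\pm_j/y^\pm_k|\le Ce^{\mp\kappa(x)(j-k)},$$
with $C$ independent of $x$. Since $|y_k^+y_k^-/w|=|G_x(k,k)|\le Ce^{-\kappa(x)}$, Eq. (A2) follows again.

### 2. Proof of Lemma 1

The set $\{\kappa=\lambda\}$ is compact and disjoint from $\Sigma$, so it meets finitely many components of $\mathbb R\setminus\Sigma$. By strict concavity, each contains at most two roots. These are simple unless $\lambda$ is the maximum of $\kappa$ in a spectral gap, which excludes only countably many $\lambda$. For all other $\lambda$,
$$d(x):=\min\{1,|\tilde\kappa(x)-\lambda|\}\ge c\min\Big\{1,\ e^{-\lambda}\min_i|x-x_i|\Big\}. \tag{A4}$$
For large $\lambda$ there are exactly two roots, both of modulus comparable to $e^\lambda$. The asymptotics of $\kappa'$ then make $c$ independent of $\lambda$. Each factor of $F(h)$ has norm at most $C$, both on $\ell^2$ and in $\|\cdot\|_\lambda$.

Recover $f$ from $(h-x)f$ using $K_x$ if $\tilde\kappa(x)\le\lambda$, and using $G_x$ otherwise. By Eq. (A2), the chosen kernel multiplied by $e^{-\lambda(j-k)}$ is at most $Ce^{-\lambda}e^{-d(x)|j-k|}$ in modulus. Both sequences are supported in $[0,L+1]$, which gives the second inequality of the lemma. Young's inequality gives
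$$d(x)\|f\|_\lambda\le Ce^{-\lambda}\|(h-x)f\|_\lambda. \tag{A5}$$

If $|x-x_i|\ge e^\lambda$ for all $i$, then $d(x)\ge c$. The first inequality follows from Eq. (A5) and $\|F(h)f\|_\lambda\le C\|f\|_\lambda$.

Otherwise, let $x_i$ be the nearest root. Equations (A4) and (A5) give $|x-x_i|\,\|f\|_\lambda\le C\|(h-x)f\|_\lambda$. Hence
$$\|F(h)f\|_\lambda\le Ce^{-\lambda}\|(h-x_i)f\|_\lambda\le Ce^{-\lambda}\|(h-x)f\|_\lambda .\qquad∎$$

### 3. Proof of Lemma 2

Define $b_k=\sum_jF(h)(k,j)\,c_j$, so that $b_k\psi=[F(h)\phi]_k$. These operators anticommute with one another, and $\|b_k\|\le\|F(h)\|\le C$. Either factor of $b_kb_l$ can therefore be made to act first, which gives
$$\|b_kb_l\psi\|\le C\|b_{\min(k,l)}\psi\|. \tag{A6}$$

The inverse filter is $F(h)^{-1}=\prod_i(e^\lambda G_{x_i})$. By Eq. (A2), each factor has kernel bounded by $Ce^{-\lambda|j-k|}$. Thus
$$|F(h)^{-1}(j,k)|\le q(j-k),\qquad q(n)=C(1+|n|)^me^{-\lambda|n|}.$$
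Substitute $c_j=\sum_kF(h)^{-1}(j,k)\,b_k$ for both operators in $g_j=c_jc_{j+1}\psi$. By Eq. (A6),
$$\|g_j\|\le C\sum_{n,n'}q(n)q(n')\,\|b_{j+\min(n,n'+1)}\psi\|.$$
Minkowski's inequality then gives
$$\|g\|_\lambda\le C\|F(h)\phi\|_\lambda\sum_{n,n'}q(n)q(n')e^{\lambda\min(n,n'+1)}.$$
Since
$$|n|+|n'|-\min(n,n'+1)\ge\max(|n'|,|n|-1),$$
the sum converges. It is uniformly bounded for large $\lambda$, where $m=2$. ∎

## Appendix B: Proof of Theorem 2

Let $\lambda$ be large, with its value fixed at the end. Constants here do not depend on $\lambda$. Define
$$B=2J_+\cosh(\lambda/2)+V_++2|U|,$$
$$P=\max_{j,k}e^{-\lambda(j+k)/2}\|c_kc_j\psi\|,\qquad S=\max_je^{-\lambda j}\|s_j\| .$$
Equation (4) gives
$$S\le2|U|e^{\lambda/2}P+C\varepsilon. \tag{B1}$$

### 1. The pair amplitude is controlled by low frequencies

We start with an estimate of Lieb-Robinson type [18]. For any vector $v$, Eq. (2) shows that $u_k(t)=c_ke^{-iHt}v$ satisfies
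$$i\dot u_k=(H+V_k+W_k)u_k+J_{k-1}u_{k-1}+J_ku_{k+1}.$$
The operator in parentheses is Hermitian. Duhamel's formula and Gronwall's inequality therefore give
$$\max_ke^{-\lambda k/2}\|c_ke^{i\Omega t}v\|\le e^{B|t|}\max_ke^{-\lambda k/2}\|c_kv\|. \tag{B2}$$

For $1\le j\le L$, Eq. (3) reads $\Omega\phi_j=(h\phi)_j+W_j\phi_j-r_j$, with $\|r_j\|\le\varepsilon$. The product $c_kn_l$ equals either $n_lc_k$ or $c_k$, so $\|c_kW_j\phi_j\|\le2|U|\,\|c_k\phi_j\|$. Hence
$$\|c_k\Omega\phi_j\|\le(BP+\varepsilon)e^{\lambda(j+k)/2}.$$
Apply Eq. (B2) with $v=\Omega\phi_j$ and integrate over time:
$$\|c_k(e^{i\Omega t}-1)\phi_j\|\le(e^{B|t|}-1)(P+\varepsilon/B)\,e^{\lambda(j+k)/2}. \tag{B3}$$

The function $e^{1-\cosh y}$ is entire and decays rapidly in the strip $|\operatorname{Im}y|\le1$. Shifting the contour shows that it equals $\int\chi(t)e^{iyt}dt$ with $|\chi(t)|\le Ce^{-|t|}$, and $\int\chi=1$. Choose an absolute constant $A$ with $\int|\chi(t)|(e^{|t|/A}-1)\,dt\le\frac12$, and set
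$$\Phi(x)=\exp\Big(1-\cosh\frac{x}{AB}\Big),\qquad X=\max_je^{-\lambda j}\|\Phi(\Omega)\phi_j\|.$$
Averaging Eq. (B3) against $\chi$ gives
$$\|c_k\phi_j\|\le\|\Phi(\Omega)\phi_j\|+\tfrac12(P+\varepsilon/B)\,e^{\lambda(j+k)/2}.$$
By anticommutation, the maximum defining $P$ is attained with $j\le k$, where $e^{\lambda j}\le e^{\lambda(j+k)/2}$. Therefore
$$P\le2X+\varepsilon/B. \tag{B4}$$

### 2. Closing the estimate

Put $x_*=J_-e^\lambda/4$. Split $\phi=\phi^<+\phi^>$ with the spectral projections onto $|\Omega|\le x_*$ and $|\Omega|>x_*$.

For $|x|\le x_*$ and large $\lambda$, each step of the recurrence $hy=xy$ increases $\max(|y_j|,|y_{j-1}|)$ by at most the factor $(|x|+V_++J_+)/J_-\le e^\lambda/2$. Thus $|K_x(j,k)|\le J_-^{-1}(e^\lambda/2)^{j-k-1}$, and Eq. (5) gives
$$\|\phi_j^<\|\le2J_-^{-1}e^{\lambda(j-1)}S. \tag{B5}$$
The function $\Phi$ is even, decreasing in $|x|$ and at most 1. Also $\|\phi_j\|\le1$. It follows that
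$$X\le2J_-^{-1}e^{-\lambda}S+\Phi(x_*).$$
Combining this with Eqs. (B1) and (B4) gives
$$S\le8|U|J_-^{-1}e^{-\lambda/2}S+Ce^{\lambda/2}[\varepsilon+\Phi(x_*)].$$
For large $\lambda$, the first term on the right is absorbed into the left side.

For $|x|>x_*$ we have $\|G_x\|\le1$, so $\sum_j\|\phi_j^>\|^2\le\sum_j\|s_j\|^2$. Together with Eq. (B5), this gives
$$1\le\sum_j\|\phi_j\|^2\le Ce^{2\lambda(L+1)}S^2\le Ce^{\lambda(2L+3)}[\varepsilon+\Phi(x_*)]^2 .$$

Finally, $x_*/(AB)\ge c_0e^{\lambda/2}$ for some $c_0>0$. Choose $e^{\lambda/2}=(2/c_0)\ln L$. Then $\Phi(x_*)\le e^{1-L^2/2}$, which is negligible in the last inequality. Hence $\varepsilon^2\ge c\,e^{-\lambda(2L+3)}\ge(C\ln L)^{-4L}$ for large $L$. ∎

## Appendix C: Proof of Proposition 3

### 1. Resolvent bounds

We may assume $\Delta_g>0$. In a nonvacuum sector of dimension $n$, let $R=(H_{\rm eff}-E)^{-1}$ with $E$ real. Then $R-R^\dagger=2iR\Gamma R^\dagger$. Taking the trace gives the time-delay formula [19]:
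$$\operatorname{Tr}R\Gamma R^\dagger=\sum_r\frac{\delta_r}{(E-E_r)^2+\delta_r^2}\le\frac{2n}{\Delta_g}. \tag{C1}$$
In a Schur basis, $R$ is upper triangular with diagonal entries at most $2/\Delta_g$ in modulus. Its strictly upper part equals that of $2iR\Gamma R^\dagger$, whose Hilbert-Schmidt norm is at most $4n/\Delta_g$. This gives a bound of Davies-Simon type [20]:
$$\|R\|\le6n/\Delta_g. \tag{C2}$$

### 2. Localized orbitals

The interaction vanishes in the one-particle sector. The restriction $\varphi'$ of $\varphi$ to $[1,L]$ satisfies $(H_{\rm eff}-x)\varphi'=\Gamma^{1/2}\xi$, where $\xi$ is supported on the two end sites and
$$\|\xi\|^2\le C(\varphi_0^2+\varphi_1^2+\varphi_L^2+\varphi_{L+1}^2).$$
By Eq. (C1), $\|\varphi'\|^2=\|R\Gamma^{1/2}\xi\|^2\le2L\|\xi\|^2/\Delta_g$. This proves (a).

For (b), fix $C$ so that a normalized eigenfunction with $|\varphi_j|\le Ce^{-\kappa'|j|}$ exists with positive probability. By Birkhoff's theorem, almost surely this event occurs after a shift by some $j_L=L/2+o(L)$. Part (a) applied to the eigenfunction centered at $j_L$ gives $\Delta_g\le e^{-\kappa'L+o(L)}$.

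### 3. Droplets

Let $N=\lfloor L/3\rfloor$, and let $\mathbf x_0$ be the configuration occupying sites $N+1,\dots,2N$. Let $\mathcal B$ be the set of configurations reachable from $\mathbf x_0$ in at most $N-1$ hops. None of them occupies an end site. Each $\mathbf x\ne\mathbf x_0$ in $\mathcal B$ consists of $\ell\ge2$ clusters, since translating the droplet takes at least $N$ hops.

Apply Eq. (A1) to the potential on each cluster. The diagonal element of $H$ is
$$D(\mathbf x)=U(N-\ell)+N\int_0^1V+O(\ell).$$
The off-diagonal entries of that row have moduli summing to at most $2J_+\ell$. For large $|U|$, the Gershgorin disc of $\mathbf x_0$ for $H|_{\mathcal B}$ is therefore isolated. It contains an eigenvalue $E$, and $|D(\mathbf x)-E|\ge|U|\ell/3$ for all $\mathbf x\ne\mathbf x_0$ in $\mathcal B$.

Let $\psi$ be the normalized eigenvector, and put $\eta=6J_+/|U|$. At each $\mathbf x\ne\mathbf x_0$, the eigenvalue equation bounds $|\psi(\mathbf x)|$ by $\eta$ times the maximum over neighboring configurations. Iterating gives $|\psi(\mathbf x)|\le\eta^{\operatorname{dist}(\mathbf x,\mathbf x_0)}$.

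Now $\Gamma\psi=0$, and $(H-E)\psi$ is supported at distance $N$ from $\mathbf x_0$. Hence
$$\|(H_{\rm eff}-E)\psi\|\le2^{L/2}LJ_+\eta^{N-1}.$$
Equation (C2) with $n\le2^L$ gives $\Delta_g\le CL\,2^{3L/2}\eta^{N-1}$, which proves (c). ∎
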